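\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{mainthm}{Main Theorem}

\title{Invariant pencils of plane curves and linear vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We deduce the Dabija--Jonsson classification of endomorphisms of
  the plane with an invariant pencil from the chain rule and linear
  algebra.
\end{abstract}

\maketitle

\section*{Introduction}
An endomorphism of the complex projective plane that permutes the
curves of a pencil has a one-dimensional dynamical system as a
factor. Such maps were classified by Dabija and
Jonsson~\cite{DJ}.\footnote{For applications of the classification,
see~\cite{DT,SZ}.} The purpose of this note is to give a short,
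self-contained proof of their theorem.

Throughout, $f$ is an endomorphism of $\P^2$ of algebraic degree
$d>1$, and $\cP$ is the pencil given by
$\pi=[A:B]:\P^2\dashrightarrow\P^1$, where $A$ and $B$ are coprime
forms of degree $k\ge1$. The pencil is \emph{irreducible} if its
generic curve is, and \emph{invariant} if the image under $f$ of each
of its curves is contained in one of its curves.

\begin{mainthm}[Dabija--Jonsson]
  If $\cP$ is irreducible and invariant, then one of the following
  holds.
  \begin{itemize}
  \item[(i)]
    $\cP$ is \emph{elementary}: in suitable homogeneous coordinates
    on $\P^2$ and $\P^1$ we have $\pi=[x:y]$. In any such
    coordinates, $f=[P(x,y):Q(x,y):R(x,y,z)]$.
  \item[(ii)]
    $\cP$ is \emph{binomial}: in suitable homogeneous coordinates we
    have $\pi=[x^hy^{k-h}:z^k]$, with $0<h<k$ and $\gcd(h,k)=1$. In
    any such coordinates, an element of $\mathrm{PGL}(3,\C)$
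    preserving $\cP$ conjugates $f$ to $[x^d:y^d:R]$ or
    $[y^d:x^d:R]$, where
    \[
      R=z^{d-kl}\prod_{i=1}^l(z^k+c_ix^hy^{k-h}),
      \qquad 0\le l\le d/k,\quad c_i\in\C^*.
    \]
    The second form occurs only when $k=2$.
  \end{itemize}
\end{mainthm}

We prove all of this, including the formulas for $f$, whose
verification is omitted in~\cite{DJ}. The restriction $k=2$ in the
last sentence was observed by Favre and Pereira~\cite{FP}.

The proof in~\cite{DJ} rests on the classification of totally
invariant curves, a case analysis of multiple fibers, and the minimal
resolution of the pencil. The shortest earlier proof that we know is
that of~\cite[Theorem~C]{FP}, which concerns arbitrary invariant
foliations. There, a local study of $f$ along its critical curves
gives a pullback formula for the cotangent bundle of the foliation,
and this bounds the degree of the foliation by one. The authors then
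invoke the classification of foliations of degree one~\cite{Jo} and
treat each type by means of totally invariant lines.

The idea of bounding the degree of the foliation is taken
from~\cite{FP}, and an equivalent bound appears in~\cite[\S1]{DJ}.
The simplification comes from working on $\C^3$. A foliation
determines a homogeneous vector field only modulo the radial one, but
a pencil has a preferred representative $v$, tangent to the fibers of
$(A,B)$. For this representative, the chain rule gives an exact
identity $DF\cdot v=\lambda\,(v\circ F)$, where $F$ is a lift of $f$.
Comparing degrees in the identity shows that $v$ is constant or
linear. Comparing Jordan blocks shows that a linear $v$ is
diagonalizable. Comparing weights of monomials then determines $\pi$
and $f$. We need no ramification divisors, blowups or totally
invariant curves, and no result about foliations.

\section{Diagonalizing a vector field}\label{sec:field}
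Let $\cP$ be an invariant pencil, not necessarily irreducible. Lift
$f$ and $\pi$ to homogeneous maps $F=(P,Q,R):\C^3\to\C^3$ and
$\Pi=(A,B):\C^3\to\C^2$. Then $F$ vanishes only at the origin. Like
any nonconstant endomorphism of $\P^2$, the map $f$ has finite
fibers, so $F$ is dominant and $\det DF\not\equiv0$. Moreover,
\emph{forms without common factor still have no common factor after
composition with $F$}, since the condition means that they have
finitely many common zeros in $\P^2$.

By invariance, $\pi\circ f$ is constant on the fibers of $\pi$. The
closure of the image of $(\pi,\pi\circ f)$ in $\P^1\times\P^1$ is
therefore the graph of a morphism $g$, and $\pi\circ f=g\circ\pi$.
Lift $g$ to a homogeneous map $G:\C^2\to\C^2$ vanishing only at the
origin. Then $\Pi\circ F$ and $G\circ\Pi$ are pairs of coprime forms
with the same ratio, so after rescaling $G$ we have
\begin{equation}\label{e:lift}
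  \Pi\circ F=G\circ\Pi.
\end{equation}

Since $\Pi$ is dominant, the cross product $\nabla A\times\nabla B$
is not identically zero. Divide it by the greatest common divisor of
its components. The result is a homogeneous polynomial vector field
$v$, of some degree $m\ge0$, whose components have no common factor
and which spans $\ker D\Pi$ at a generic point. These two properties
determine $v$ up to a constant, so we are free to make linear changes
of coordinates on $\C^3$ and $\C^2$.

\begin{lem}\label{L:degree}
  There is a nonzero form $\lambda$ of degree $(d-1)(1-m)$ such that
  \begin{equation}\label{e:key}
    DF\cdot v=\lambda\,(v\circ F).
  \end{equation}
  Hence either $m=0$, or $m=1$ and $\lambda\in\C^*$.
\end{lem}
\begin{proof}
  Differentiating~\eqref{e:lift} along $v$ gives
  \[
    D\Pi(F(X))\,DF(X)\,v(X)=DG(\Pi(X))\,D\Pi(X)\,v(X)=0.
  \]
  As $F$ is dominant, $v(F(X))$ spans the kernel of $D\Pi(F(X))$ for
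  generic $X$. Thus~\eqref{e:key} holds for a rational function
  $\lambda$, which is nonzero because $\det DF\not\equiv0$. The
  denominator of $\lambda$, in lowest terms, divides every component
  of $v\circ F$. These have no common factor, so $\lambda$ is a
  polynomial. The two sides of~\eqref{e:key} have degrees $d-1+m$ and
  $\deg\lambda+dm$, and the lemma follows.
\end{proof}

\begin{lem}\label{L:jordan}
  If $m=1$, say $v(X)=MX$, then the matrix $M$ is diagonalizable.
\end{lem}
\begin{proof}
  Let $r+1$ be the largest size of a Jordan block of $M$. Consider
  the nonzero solutions of the differential equation $X'=MX$ that
  have the form $e^{\mu t}p(t)$, with $\mu\in\C$ and $p:\C\to\C^3$
  polynomial. The equation says that
  $p(t)=\sum_j\frac{t^j}{j!}(M-\mu)^jp(0)$, so the largest possible
  degree of $p$ is exactly $r$. The same is true for the equation
  $X'=\lambda MX$, since $\lambda M$ and $M$ have Jordan blocks of
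  the same sizes.

  Pick such a solution of $X'=MX$ with $\deg p=r$. By~\eqref{e:key},
  its image
  \[
    F(e^{\mu t}p(t))=e^{d\mu t}F(p(t))
  \]
  solves $X'=\lambda MX$. Since $F$ does not vanish at the leading
  coefficient of $p$, the polynomial $F\circ p$ has degree $dr$.
  Hence $dr\le r$, and $r=0$.
\end{proof}

\section{Reading off the normal forms}\label{sec:forms}
When $v=(ax,by,cz)$, we give the monomial $x^iy^jz^n$ the
\emph{weight} $ai+bj+cn$. Differentiation along $v$ multiplies each
monomial by its weight.

\begin{lem}\label{L:pencil}
  We have $\pi=\phi\circ\pi_0$, where $\phi$ is an endomorphism of
  $\P^1$ and $\pi_0$ defines an elementary or binomial pencil.
\end{lem}
\begin{proof}
  If $m=0$, choose coordinates with $v=(0,0,1)$. Then $A$ and $B$ do
  not depend on $z$, and we take $\pi_0=[x:y]$.

  If $m=1$, Lemma~\ref{L:jordan} lets us assume $v=(ax,by,cz)$. All
  monomials of $A$ and $B$ have weight zero. As $A$ and $B$ are
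  coprime, each variable is absent from at least one of these
  monomials. If $abc\ne0$, this makes $a/b$, $b/c$ and $c/a$ negative
  rational numbers, which is absurd since their product is~$1$. So we
  may assume $c=0$. Then $ab\ne0$, because the components of $v$ have
  no common factor, and a monomial without $z$ shows that $a/b$ is a
  negative rational number. After rescaling, $v=(ax,-hy,0)$ with $a$
  and $h$ coprime positive integers.

  Put $k_0=a+h$. The monomials of weight zero and degree $k$ are the
  $(x^hy^a)^iz^n$ with $ik_0+n=k$. One of them has $n=0$, so $k_0$
  divides $k$, and hence divides every such $n$. Thus $A$ and $B$ are
  binary forms in $x^hy^a$ and $z^{k_0}$, and we take
  $\pi_0=[x^hy^a:z^{k_0}]$.
\end{proof}

Now suppose that $\cP$ is irreducible. Its generic curve is a union
of $\deg\phi$ distinct curves of the pencil defined by $\pi_0$, so
$\deg\phi=1$. Hence $\cP$ is elementary or binomial, and it remains
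to find $f$.

If $\pi=[x:y]$, then $v=(0,0,1)$, and the first two components
of~\eqref{e:key} read $\partial_zP=\partial_zQ=0$. This proves~(i).

If $\pi=[x^hy^a:z^k]$ with $a=k-h$, then $v=(ax,-hy,0)$.
Now~\eqref{e:key} says that the monomials of $P$, $Q$ and $R$ have
weights $\lambda a$, $-\lambda h$ and $0$, respectively. Each of
$x^d$, $y^d$, $z^d$ occurs in some component of $F$, because $F$ does
not vanish at the three coordinate vectors. Among the monomials of
degree $d$, only $x^d$ has the maximal weight $da>0$, and only $y^d$
has the minimal weight $-dh<0$. Therefore
\[
  (P,Q)=(\alpha x^d,\beta y^d)
  \quad\text{or}\quad
  (P,Q)=(\alpha y^d,\beta x^d),
  \qquad\alpha,\beta\in\C^*,
\]
and $z^d$ occurs in $R$. In the second case $\lambda a=-dh$ and
$-\lambda h=da$, so $a^2=h^2$, which gives $a=h=1$ and $k=2$.

Rescale $F$ so that $z^d$ has coefficient $1$ in $R$. As $R$ has
weight zero, we can write $R=z^d\rho(x^hy^a/z^k)$, where $\rho$ is a
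polynomial of degree $l\le d/k$ with $\rho(0)=1$. The factorization
$\rho(w)=\prod_{i=1}^l(1+c_iw)$ gives the required formula for $R$.

Finally, conjugate $F$ by $(x,y,z)\mapsto(sx,ty,z)$, with
$s,t\in\C^*$. This preserves $\cP$ and the shape of $R$. It replaces
$(\alpha,\beta)$ by $(\alpha s^{d-1},\beta t^{d-1})$ in the first
case, and by $(\alpha t^d/s,\beta s^d/t)$ in the second. Since $d>1$,
either pair can be made equal to $(1,1)$; in the second case take
$t^{d^2-1}=\alpha^{-d}\beta^{-1}$ and $s=\alpha t^d$. This
establishes~(ii), and with it the Main Theorem.

\section{Reducible pencils and other comments}
Irreducibility served only to show that $\deg\phi=1$. For a reducible
invariant pencil, Lemma~\ref{L:pencil} supplies the factorization
that is obtained from Bertini's theorem in~\cite[\S3]{DJ}. The maps
$\pi$ and $\pi_0$ have the same vector field $v$, so~\eqref{e:key}
yields the same formulas for $f$, with the degree of $\pi_0$ in place
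of $k$.

The bound $m\le1$ alone does not force a pencil to be elementary or
binomial. The irreducible pencil of conics $[y^2-2xz:z^2]$ has a
single base point, so it is of neither type, and its vector field
$v=(y,z,0)$ is linear. In~\cite[\S2]{DJ} this pencil is excluded by
resolving its base point and applying the Riemann--Hurwitz formula.
Its foliation has only one invariant line, and so belongs to neither
of the two families of degree one listed in the arXiv version
of~\cite{FP}. Here it needs no separate treatment: $v$ is a single
Jordan block, which Lemma~\ref{L:jordan} forbids. That lemma is
similar in spirit to the work of Meng and Zhang~\cite{MZ}, where an
equivariant polarized endomorphism forces an almost homogeneous
variety to be toric.

Section~\ref{sec:field} does not depend on the dimension. Suppose
that $\pi\circ f=g\circ\pi$, where $f$ and $g$ are endomorphisms of
$\P^n$ and $\P^{n-1}$ of degree greater than one, and
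$\pi:\P^n\dashrightarrow\P^{n-1}$ is dominant. Replace the cross
product by the vector of signed maximal minors of $D\Pi$, and finite
zero sets by zero sets of codimension at least two. The same proofs
show that the forms defining $\pi$ are annihilated by a nonzero
vector field that is either constant, or linear and diagonalizable.
For other results on invariant fibrations and foliations of $\P^n$,
see~\cite{DT} and~\cite[\S9]{LPRT}.

\end{document}
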